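\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\loss}{\mathcal L}
\newcommand{\tL}{\mathsf L}
\newcommand{\tM}{\mathsf M}
\newcommand{\tH}{\mathsf H}

\begin{document}
\title{Contextual Privacy in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer who elicits private information must usually learn more than the outcome reveals. We determine how much more for the Vickrey--Clarke--Groves rule, in economies with $n$ agents, a fixed set of options, and a feasible set of aggregate shares that is any finite union of rational polytopes. Only three rates occur. The unavoidable excess is zero if agents do not constrain one another, $\Theta(\sqrt n\log n)$ bits in every other convex economy, and $\Theta(n)$ bits in every non-convex economy. Privacy loss per agent can therefore vanish if and only if the economy is convex. The protocol for convex economies computes the exact allocation and payments, allows complements, needs no prior, mediator or cryptography, and is ex post incentive compatible. Requiring dominant strategies raises the loss to $\Theta(n)$, even for identical items. The student-optimal stable matching also costs $\Theta(n)$, even with four schools.
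\end{abstract}

\section{Introduction}

Consider an auctioneer who sells $n/2$ identical items to $n$ bidders at the highest losing bid. The outcome tells her the price, and on which side of it each value lies. If she could guess the price, one question to each bidder would confirm it, and she would learn little else. But she has to discover the price, and the familiar ways of doing so are intrusive. Sealed bids show her every value. An ascending clock shows her the values of the losers, and a descending clock those of the winners. Each format can reveal a constant number of bits per bidder that the outcome does not contain.

\citet{HH} call such disclosures violations of \emph{contextual privacy}. They show that no protocol for the Vickrey auction, or for stable matching, avoids them altogether. Their criterion records whether a violation occurs and not how large it is, so it leaves open how serious these impossibilities are. They close by asking, among other things, for a statistical version of the theory and for an account of when privacy conflicts with incentives.

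In this paper, we measure superfluous information in bits and find its minimum order over all protocols. The answer depends on convexity. In a convex economy, the exact Vickrey--Clarke--Groves (VCG) outcome can be found while all but $O(\sqrt n)$ agents only ever ask for the option that they end up receiving. This covers combinatorial auctions with a fixed set of bundles, any supply and arbitrary valuations. In a non-convex economy, every protocol loses a constant number of bits per agent under some prior. Table~\ref{tab:rates} collects the results.

\begin{table}[h]
\centering
\begin{tabular}{lc}
\toprule
Problem & Superfluous bits\\
\midrule
VCG, no interaction between agents & $0$\\
VCG, any other convex economy & $\Theta(\sqrt n\log n)$\\
VCG, any non-convex economy & $\Theta(n)$\\
Vickrey auction of $n/2$ items, in dominant strategies & $\Theta(n)$\\
Student-optimal stable matching, four schools & $\Theta(n)$\\
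\bottomrule
\end{tabular}
\caption{Leakage of the best protocol under the worst prior.}\label{tab:rates}
\end{table}

The reason is as follows. To correct a price, the designer needs aggregate demand. Near the right price, almost every agent demands her final allocation, which is not superfluous. Without convexity, the designer may have to choose between two distant allocations. She must then add up intensities of preference that neither allocation reveals.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:convex} states the classification (Theorem~\ref{thm:main}) and constructs the protocol for convex economies (Theorem~\ref{thm:upper}). Section~\ref{sec:pivot} gives a general lower bound (Proposition~\ref{prop:lower}). Up to the logarithm, this bound survives randomized answers, private messages and a small probability of error. Section~\ref{sec:var} treats dominant strategies (Theorem~\ref{thm:dom}) and stable matching (Theorem~\ref{thm:da}). Section~\ref{sec:conc} concludes. Appendix~\ref{sec:proofs} contains the remaining proofs.

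\section{Related Literature}\label{sec:lit}

The closest paper is \citet{HH}, which builds on the notion of unconditional privacy \citep{CK,BS}. \citet{CWZ} correct its construction of a maximally private Vickrey protocol; we do not use that construction. \citet{MS} study the privacy of winners in clock auctions. \citet{NO} show that protecting losers conflicts with credibility, by examining the first informative question. Our result on dominant strategies also turns on first questions. These papers ask who is protected, while we ask how much is disclosed.

Measuring the information revealed beyond a function's value goes back to \citet{BCKO}. \citet{FJS} and \citet{Ada} quantify it for two-party problems, including the second-price auction, and \citet{SB} trade it against efficiency. \citet{EEM} and \citet{LB} use entropy-based measures in mechanism design. We know of no earlier result that gives the optimal rate in the number of agents for exact VCG rules. Work on differential privacy in large markets, such as \citet{HHRRW}, has a different aim: it perturbs the outcome so that the outcome itself reveals little.

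A long literature studies prices as minimal messages for \emph{verifying} an allocation \citep{MR,Segal}. \citet{Cal} shows that finite-dimensional messages no longer suffice under increasing returns. Theorem~\ref{thm:main} draws a similar line for the cost of \emph{finding} the allocation.

Our protocol borrows several ideas. Sampling to isolate the few inputs that matter is due to \citet{FR} and \citet{Cl}. Learning prices on doubling samples appears in \citet{AWY}, and uniform convergence of demand in \citet{HMRRV}. Lemma~\ref{lem:prox} is a variant of the proximity theorems of integer programming \citep{CGST,EW}. Our lower bound uses Hellinger distance in the manner of \citet{BJKS}. For a binary public decision it is essentially the known linear bound for majority \citep{WZ,BGMNW}. The new elements are to condition on an outcome that may itself contain $\Theta(n)$ bits, and to find hard instances in every economy with interaction.

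\section{Model}\label{sec:model}

There is a designer and a set $N=\{1,\dots,n\}$ of agents. Agent $i$ has a private type $\theta_i$ in a finite set. A \emph{rule} $\phi$ maps type profiles $\theta$ to outcomes. Logarithms are in base two.

\subsection{Protocols}

A \emph{protocol} is a finite rooted tree. Each internal node belongs to the designer or to an agent, who picks a child, possibly at random. An agent's probabilities may depend on her own type. Leaves are labelled with outcomes, and the \emph{transcript} $\Pi$ is the leaf reached. The protocol \emph{computes} $\phi$ if the label is always $\phi(\theta)$.

The probability of reaching a node is a product of factors that each depend on at most one type. Under an independent prior, types therefore remain independent given any node, and a move changes only the posterior of the mover.

In an \emph{elicitation protocol}, the designer draws a lottery at the root and then asks questions deterministically. A \emph{question} partitions the types consistent with an agent's earlier answers into at least two cells, and the agent names her cell. Each draw is thus an iterative partition in the sense of \citet{HH}. When describing a protocol, we skip any question whose answer is already known.

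\subsection{Measuring Privacy Loss}

\begin{definition}
Under a prior $\mu$, the \emph{leakage} and the \emph{contextual loss} of a protocol $P$ are
\[
\Lambda_\mu(P)=I\big(\theta;\Pi\mid\phi(\theta)\big),\qquad
\loss_\mu(P)=\sum_{i\in N} I\big(\theta_i;\Pi\mid\theta_{-i},\phi(\theta)\big).
\]
The \emph{privacy cost} of $\phi$ is $\Lambda^*(\phi)=\inf_P\sup_\mu\Lambda_\mu(P)$, where $P$ ranges over elicitation protocols that compute $\phi$.
\end{definition}

For an iterative partition and a full-support prior, the contextual loss is zero exactly when there is no contextual privacy violation. The leakage is zero exactly when there is no violation of the group version of that criterion.

\begin{lemma}\label{lem:compare}
If $\mu$ is independent and $P$ computes $\phi$, then $\loss_\mu(P)\le\Lambda_\mu(P)$.
\end{lemma}
\begin{proof}
The chain rule gives $\sum_iH(\theta_i\mid\theta_{-i},\phi)\le H(\theta\mid\phi)$. Independence given $\Pi$ gives $\sum_iH(\theta_i\mid\theta_{-i},\Pi)=H(\theta\mid\Pi)$. Subtract, using that $\Pi$ determines $\phi(\theta)$.
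\end{proof}

We bound the leakage from above under all priors, including correlated ones. We bound the contextual loss from below under independent priors. The rates thus apply to both measures.

General protocols also describe finite exchanges of private messages with private coins, if the transcript is taken to list all messages. Indeed, given the earlier messages, each new one constrains only its sender's type and coins. The $i$th term of $\loss_\mu$ is then what the designer and the other agents jointly learn about $i$.

\subsection{Economies}

Fix a set $O=\{0,\dots,m-1\}$ of \emph{options}. A type is a vector of values $\theta_i\in\{0,\dots,V\}^O$, and utility is value minus payment. An \emph{economy} is a nonempty finite union $Y$ of rational polytopes in the simplex $\Delta(O)$. An allocation $x\in O^N$ is \emph{feasible} if its vector of shares, the fraction of agents on each option, lies in $Y$.

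To break ties, let $u_i(o)=\theta_i(o)+o\,(2m)^{-i}$. Distinct allocations have distinct sums $\sum_iu_i(x_i)$, and a maximizer of this sum also maximizes $\sum_i\theta_i(x_i)$. For $o\ne o'$, the \emph{switching costs} $\ell_i(o,o')=u_i(o)-u_i(o')$ of different agents are always distinct.

The \emph{efficient allocation} $x$ is the feasible maximizer of $\sum_iu_i(x_i)$. The \emph{VCG rule} $\phi_Y$ returns $x$ and the payments
\[
t_j=\max_{y\text{ feasible}}\ \sum_{i\ne j}\big(\theta_i(y_i)-\theta_i(x_i)\big),\qquad j\in N.
\]
The $k$-item Vickrey rule is the case $O=\{0,1\}$, $Y=\{z:z_1\le k/n\}$, restricted to types with $\theta_i(0)=0$.

\section{Privacy and Convexity}\label{sec:convex}

Our main result finds the privacy cost of every economy.

\begin{theorem}[Trichotomy]\label{thm:main}
For each economy $Y$ there are integers $n_0$ and $V_0$ such that, for fixed $V\ge V_0$ and as $n\to\infty$ through multiples of $n_0$,
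\[
\Lambda^*(\phi_Y)=\begin{cases}
0&\text{if $Y$ is a face of $\Delta(O)$,}\\
\Theta(\sqrt n\log n)&\text{if $Y$ is convex and not a face,}\\
\Theta(n)&\text{if $Y$ is not convex.}
\end{cases}
\]
The lower bounds hold for the contextual loss under an independent prior known to the designer. Under that prior, arbitrary protocols with a sufficiently small constant error probability have contextual loss $\Omega(\sqrt n)$ in the second case and $\Omega(n)$ in the third.
\end{theorem}

Faces include the whole simplex, and describe economies in which each agent chooses freely from a menu. The second case contains auctions, double auctions and assignment with scarce capacities. The third contains public decisions and minimum scales of operation. The rest of this section proves the upper bound for convex economies.

\subsection{Approximate Prices and Exact Allocations}

A convex economy is a rational polytope. We can therefore give each option a \emph{load} $a(o)\in\Z^d$ and write feasibility as
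\[
a(x):=\sum_ia(x_i)\le q
\]
for a \emph{supply} $q\in\Z^d$. In a combinatorial auction, the load of a bundle lists the goods in it. Throughout this section, constants depend only on the options and their loads. Let $\alpha=\max_o\|a(o)\|_1$.

Consider a group of agents with its own supply $q$. Agent $i$ \emph{demands} $o$ at prices $p\in\R^d_+$ if $o$ maximizes $u_i(o)-p\cdot a(o)$. A \emph{priced allocation} $(x,p)$ gives each member an option she demands at $p$. It need not be feasible. Its \emph{imbalance} is $F_p(a(x)-q)$, where
\[
F_p(v)=\sum_{g:\,p_g>0}|v_g|+\sum_{g:\,p_g=0}\max\{v_g,0\}.
\]
Because switching costs are distinct, at most $m^2$ agents demand more than one option at any given prices.

\begin{lemma}\label{lem:prox}
There is an integer constant $K$ such that the following hold for every group that has a feasible allocation.
\begin{enumerate}
\item[(a)] Some priced allocation has imbalance at most $K$.
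\item[(b)] A priced allocation with imbalance $e$ differs from the efficient allocation in at most $K(e+1)$ agents. This remains true if the efficient allocation is computed after changing one agent's type.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), solve the linear program in which agents receive lotteries, and let $p$ be an optimal dual price. By complementary slackness, the lotteries use only demanded options and their expected load has zero imbalance. Rounding the at most $m^2$ nondegenerate lotteries gives imbalance at most $2\alpha m^2$.

For (b), let $(x,p)$ have imbalance $e$ and let $y$ be efficient. There is an integer vector $q'$ with $\|q'-q\|_1=e$ such that $w=q'-a(x)$ satisfies $w\ge0$ and $p\cdot w=0$. With $w'=q-a(y)\ge0$,
\[
\sum_{i:\,y_i\ne x_i}\big(a(y_i)-a(x_i)\big)+(w'-w)+(q'-q)=0.
\]
Write each of the last two terms as a sum of signed unit vectors without cancellation. This gives a zero-sum multiset of vectors from a fixed finite set. Split it into minimal nonempty zero-sum blocks. The multiplicity vectors of all possible minimal blocks form an antichain, which is finite by Dickson's lemma. So blocks have size at most a constant $G$.

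Suppose a block contains a nonempty set $S$ of agents and no term from $q'-q$. Let $v$ be the sum of its terms from $w'-w$. Starting from $y$, return the agents of $S$ to their options in $x$. The slack becomes $w'-v$, which lies coordinatewise between $w'$ and $w$, so the result is feasible. Its gain is
\[
\sum_{i\in S}\big(u_i(x_i)-u_i(y_i)\big)\ge p\cdot\sum_{i\in S}\big(a(x_i)-a(y_i)\big)=p\cdot v\ge0,
\]
since $p_g>0$ implies $w_g=0$ and hence $v_g\ge0$. This contradicts the uniqueness of $y$. Hence at most $e$ blocks contain agents, and at most $Ge$ agents differ.

If one type is changed, first give that agent an option she now demands. The imbalance rises by at most $2\alpha$, so at most $G(e+2\alpha)+1$ agents differ.
\end{proof}

\subsection{The Doubling Protocol}

The designer orders the agents uniformly at random. Let $S_r$ be the first $s_r=\min\{2^r,n\}$ of them, for $r=0,\dots,R$, where $R=\lceil\log n\rceil$.

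Each group gets a nearly proportional supply $q_r$. Fix a feasible allocation $\bar x$ of $N$. Select $s_r$ of its entries, so that the count of each option is within one of $s_r/n$ times its count in $\bar x$. Let $q_r$ be their load plus $\lfloor(s_r/n)(q-a(\bar x))\rfloor$. Then $S_r$ has a feasible allocation, $q_r=(s_r/n)q+O(1)$, and $q_R=q$.

\begin{definition}[Doubling protocol]
Start with $p^0=0$. Round $r=0,\dots,R$ has three parts.
\begin{enumerate}
\item Ask each member of $S_r$ for the lowest-numbered option she demands at $p^r$. Call the answers $x^r$ and their imbalance $e_r$. Put $h_r=K(e_r+K+2)+2$.
\item For each ordered pair $o\ne o'$, run a \emph{clock} among the agents who answered $o$. The clock passes in increasing order through all possible values of their costs $\ell_i(o,o')$. At each value it asks the agent concerned whether this is her cost. It stops when $h_r$ agents have said yes, or all have. An agent who says yes is \emph{exposed} and reports her type.
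\item By a fixed rule, pick a profile consistent with all answers so far. If $r<R$, pick a priced allocation $(x',p^{r+1})$ of $S_r$ with imbalance at most $K$ at that profile. If $r=R$, output the VCG outcome of that profile.
\end{enumerate}
\end{definition}

For identical items, each round posts the current price to a group twice as large as before. It then looks for a few marginal bidders on each side, in number proportional to the imbalance, and uses them to correct the price.

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on the options and their loads, such that the following hold for all $n\ge2$, all $V\ge1$ and every supply that admits a feasible allocation.
\begin{enumerate}
\item[(a)] The doubling protocol computes the VCG rule, and truthful answers form an ex post equilibrium.
\item[(b)] At every profile, the expected number of exposed agents is at most $C\sqrt n$. Every other agent always demands her final option and says no to every clock.
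\item[(c)] Under every prior, the leakage is at most $C\sqrt n\log(nV)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Unexposed agents keep their demands.} Let $r<R$. At the profile picked in round $r$, both $(x^r,p^r)$ and $(x',p^{r+1})$ are priced allocations. By Lemma~\ref{lem:prox}, they differ in at most $K(e_r+1)+K(K+1)=h_r-2$ agents.

Suppose $i\in S_r$ answered $o$ and was not exposed in this round, and let $o'\ne o$. The clock for $(o,o')$ exposed $h_r$ agents whose costs are below $i$'s at every consistent profile. One of them keeps $o$ in $x'$, so her cost is at least $p^{r+1}\cdot(a(o)-a(o'))$. Hence $o$ is the only option that $i$ demands at $p^{r+1}$, at every consistent profile. The types of exposed agents are known. So $(x',p^{r+1})$ is also a priced allocation at the true profile.

\emph{The outcome is correct.} Take any profile consistent with the final answers, possibly with one agent $j$'s values then set to zero. Its efficient allocation $y$ differs from $x^R$ in at most $h_R-2$ agents. Suppose an agent $i\ne j$, not exposed in round $R$, moves from $o$ to $o'$. Some agent other than $j$ was exposed by the clock for $(o,o')$ and stays at $o$. Exchanging her option with $i$'s preserves feasibility and raises $\sum u$, a contradiction.

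So only $j$ and the exposed agents can move. The best feasible allocation with this property does not depend on any unknown type. The same is true of the payments, because the terms of unexposed agents vanish. All consistent profiles therefore have the same VCG outcome. Together with the first step, this also proves the second sentence of (b).

If one agent deviates, her answers still agree with some type, and the outcome is the VCG outcome for that report. Since the VCG rule is strategy-proof, truthful answers form an ex post equilibrium. This last argument is standard \citep{FS}.

\emph{Few agents are exposed.} Fix the true profile. Let $a_r(p)$ be the load of the lowest-numbered demands of $S_r$ at $p$, and let
\[
\Delta_r=\sup_p\big\|a_r(p)-(s_r/n)\,a_R(p)\big\|_1 .
\]
The agents who would answer $o$ at $p$ are those whose vector $(\ell_i(o,o'))_{o'\ne o}$ lies in a translated orthant. These sets have VC dimension at most $m-1$. For $s$ independent draws and a class of VC dimension $v$, the largest deviation of a count from its mean has expectation $O(\sqrt{vs})$ \citep[Theorem 8.3.23]{Ver}.

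The same bound holds without replacement, as in \citet{Hoe}. To see this, complete the distinct draws at random to a set of size $s$. Given that set, each member has expected multiplicity one, so Jensen's inequality applies. Thus $\E\Delta_r=O(\sqrt{s_r})$.

By the first step, $F_{p^{r+1}}(a_r(p^{r+1})-q_r)\le K+2\alpha m^2$. The function $F_p$ is positively homogeneous and $1$-Lipschitz in $\|\cdot\|_1$, and $s_{r+1}\le2s_r$. Hence
\[
e_{r+1}\le O(1)+2\Delta_r+\Delta_{r+1}.
\]
Also $e_0\le2\alpha$. The expected number of exposed agents is at most $m^2\sum_r\E h_r=O(\sum_r\sqrt{s_r})=O(\sqrt n)$.

\emph{Leakage.} By (b), the transcript is determined by the random order $\omega$, the final allocation, and the list of exposed agents with their types. This list has a prefix-free code of expected length $O(\sqrt n\log(nV))$. Since $\omega$ is independent of $\theta$,
\[
\Lambda_\mu=I(\theta;\Pi\mid\omega,\phi)\le H(\Pi\mid\omega,\phi)=O(\sqrt n\log(nV)).\qedhere
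\]
\end{proof}

The proof does not require an exact competitive equilibrium to exist. The final clocks find the agents who take up the slack left by indivisibilities. If the prior is known, the lottery can also be dropped: leakage is an average over draws, so some iterative partition meets the bound in (c).

\section{Privacy and Pivotality}\label{sec:pivot}

\citet{HH} trace violations to agents who are pivotal as a group but not one by one. We now give a quantitative form of this principle.

Consider a sequence of rules and independent priors, indexed by $n$. There is a fixed number of disjoint groups $J_s$, each of size at least $\beta n$ for a fixed $\beta>0$. Agents outside the groups have known types. Each member has type $\tL$ or $\tH$ with probability $(1-\eta)/2$ each, and type $\tM$ with probability $\eta$. The meaning of these labels may vary across groups. Put $\sigma_i=-1,0,1$ for $\tL,\tM,\tH$, and let $Z$ be the vector with entries $Z_s=n^{-1/2}\sum_{i\in J_s}\sigma_i$.

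\begin{definition}
An event $\mathcal E$ about the profile is \emph{persistent} if, for some fixed nonempty open box $B$, the probability that $Z\in B$ and $\mathcal E$ fails tends to zero. Types $\tau,\tau'$ of agent $i$ are \emph{pooled} at $\theta_{-i}$ if $\phi(\tau,\theta_{-i})=\phi(\tau',\theta_{-i})$. A group \emph{persistently pools} two types if, on some persistent event, they are pooled for each of its members.
\end{definition}

\begin{proposition}\label{prop:lower}
Suppose $\phi$ takes disjoint sets of values on two persistent events. In each case below there is $c>0$ such that the conclusion holds for all large $n$ and every protocol whose error probability under the prior is at most $c$.
\begin{enumerate}
\item[(a)] If $\eta=0$ and each group persistently pools $\tL$ with $\tH$, then $\loss_\mu\ge cn$.
\item[(b)] If $\eta=n^{-1/2}$ and each group persistently pools $\tL$ with $\tM$, and also $\tM$ with $\tH$, then $\loss_\mu\ge c\sqrt n$. For elicitation protocols, $\loss_\mu\ge c\sqrt n\log n$.
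\end{enumerate}
\end{proposition}

\begin{example}
Sell $n/2$ items to bidders with values $\tL=1$, $\tM=2$ and $\tH=3$, and let $\eta=n^{-1/2}$. If the price turns out to be $3$, values $1$ and $2$ are pooled. If it turns out to be $1$, values $2$ and $3$ are pooled. The designer cannot tell which case holds until she has separated $1$ from $3$ for many bidders. Each time she does so, she must put the value $2$ on one side, and she may well choose the wrong one. She thereby identifies about $\sqrt n$ rare bidders needlessly, at about $\log n$ bits each.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For a node $\pi$ and a group member $i$, put
\[
\lambda_i(\tau)=\frac{\Pr(\theta_i=\tau\mid\pi)}{\Pr(\theta_i=\tau)},\qquad
\rho_i=\Big(\sqrt{\lambda_i(\tH)}-\sqrt{\lambda_i(\tL)}\Big)^2\le3 .
\]
Let $\gamma=\beta/200$. From now on, $\pi$ is the first node reached that is a leaf or has $\sum_i\rho_i\ge\gamma n$. Each move changes one posterior, so $\sum_i\rho_i\le\gamma n+3$ at $\pi$.

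\emph{The outcome is still uncertain at $\pi$.} At most $\beta n/4$ agents have $\rho_i>1/25$. The expected number with $\Pr(\sigma_i=0\mid\pi)>1/2$ is at most $2\eta n$. So with probability $1-o(1)$, each group has at least $\beta n/2$ members with neither property. For such a member, $\lambda_i(\tL)+\lambda_i(\tH)\ge1$, so both ratios are at least $1/4$. Both posterior probabilities are then at least $1/12$, and $\sigma_i$ has posterior variance at least $1/36$. Each $Z_s$ thus has posterior variance in $[\beta/72,1]$.

Since $\E\|Z\|_2^2\le1$, the posterior mean of $Z$ has norm at most $10$ with probability at least $0.99$. Given $\pi$, the $\sigma_i$ are independent and bounded. When these bounds on mean and variance hold, the Berry--Esseen theorem gives each of the finitely many boxes in the hypotheses posterior probability at least $2c_1$, for a constant $c_1>0$.

Call $\pi$ \emph{good} if every persistent event in the hypotheses has posterior probability at least $c_1$. By Markov's inequality, with probability $1-o(1)$ each failure event $\{Z\in B\}\setminus\mathcal E$ has posterior probability at most $c_1$. So $\pi$ is good with probability at least $0.98$ for large $n$. At a good leaf the protocol errs with probability at least $c_1$. If its total error is at most $c_1/4$, then
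\begin{equation}\label{eq:progress}
\E\Big[\mathbf 1_{\text{good}}\sum_i\rho_i\Big]\ge\gamma n/2 .
\end{equation}

\emph{Reaching $\pi$ is costly.} In case (b), let $\delta=\eta$. In case (a), let $\delta=1/2$ and read $\tM$ as $\tH$ below. Fix $i$ and a profile $\theta_{-i}$ at which $\tL$ and $\tM$ are pooled. Let $P_\tau$ be the law of $\pi$ at $(\tau,\theta_{-i})$. Let $Q$ be its law given $\theta_{-i}$ and the common outcome of these two types. At this $\theta_{-i}$, the information between $\theta_i$ and $\pi$ given the outcome is at least
\begin{equation}\label{eq:hell}
\delta\big(D(P_\tL\|Q)+D(P_\tM\|Q)\big)\ge\frac\delta2\,\big\|\sqrt{P_\tL}-\sqrt{P_\tM}\big\|_2^2 .
\end{equation}
Here we used the bound $D(P\|Q)\ge\|\sqrt P-\sqrt Q\|_2^2$ on relative entropy, and the triangle inequality.

Posterior independence gives $\Pr(\theta_{-i})P_\tau(\pi)=\Pr(\pi)\Pr(\theta_{-i}\mid\pi)\lambda_i(\tau)$. Average \eqref{eq:hell} over $\theta_{-i}$, and use that $\Pi$ determines $\pi$:
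\[
I(\theta_i;\Pi\mid\theta_{-i},\phi)\ge\frac{\delta c_1}2\,
\E\Big[\mathbf 1_{\text{good}}\big(\sqrt{\lambda_i(\tL)}-\sqrt{\lambda_i(\tM)}\big)^2\Big].
\]
The same bound holds with $\tH$ in place of $\tL$. The mean of the two right-hand sides is at least $(\delta c_1/8)\,\E[\mathbf 1_{\text{good}}\rho_i]$. Summing over $i$ and using \eqref{eq:progress} gives $\loss_\mu\ge\delta c_1\gamma n/16$.

\emph{Elicitation protocols.} In case (b), fix also the designer's draw, so that each type of $i$ leads to a single node $\pi$. Suppose $\tL$ and $\tM$ lead to different nodes. Among the types with their outcome, those reaching $\tM$'s node have mass $v\ge\delta$, and those reaching $\tL$'s node have mass $w\ge1/3$. The conditional information is then at least
\begin{equation}\label{eq:det}
v\log(1+w/v),
\end{equation}
which increases in $v$ and $w$. Also, $\frac12\|\sqrt{P_\tL}-\sqrt{P_\tM}\|_2^2$ is the probability of a draw at which the nodes differ. So the final bound in \eqref{eq:hell} holds with $\delta\log(1+1/(3\delta))$ in place of $\delta$, and likewise for $\tH$. The rest of the argument is unchanged.
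\end{proof}

Appendix~\ref{sec:proofs} shows that every economy with interaction contains one of these two situations.

\begin{proposition}\label{prop:embed}
Suppose $Y$ is not a face. There are $n_0$ and $V_0$ such that, for $V\ge V_0$ and along multiples of $n_0$, the rule $\phi_Y$ and suitable priors meet the hypotheses of Proposition~\ref{prop:lower}. Case (b) applies if $Y$ is convex, and case (a) applies otherwise.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y$ is a face, ask each agent for her best option in that face. Payments are zero, and the transcript is the allocation. Otherwise, the lower bounds follow from Propositions~\ref{prop:lower} and~\ref{prop:embed} and Lemma~\ref{lem:compare}. The upper bound is Theorem~\ref{thm:upper} if $Y$ is convex. If it is not, full revelation leaks at most $nm\log(V+1)$ bits.
\end{proof}

\section{Variations on the Design Problem}\label{sec:var}

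Theorem~\ref{thm:upper} uses ex post incentives, and it concerns efficient allocation with transfers. We now vary each feature in turn.

\subsection{Dominant Strategies}

Call an elicitation protocol \emph{dominant} if, for every draw of the lottery, truthful answering is a best response for each agent and type to all strategies of the others. We assume only that an agent observes the questions put to her. In particular, the designer may keep all conversations private.

\begin{theorem}\label{thm:dom}
Consider the $k$-item Vickrey rule with $n=2k$ bidders and values in $\{0,\dots,6\}$. There are three i.i.d.\ priors and a constant $c>0$ such that, for all large $n$, every dominant protocol computing the rule has contextual loss at least $cn$ under one of them.
\end{theorem}

A designer who does not know the distribution must use some bidders' answers to choose a harmless first question for the others. But a bidder's question then carries news about her rivals, and she could react to it in a way that rewards a lie. Dominance rules out enough of this learning to force a linear loss. The theorem applies in particular to obviously strategy-proof clock auctions, however their questions are ordered. By Theorem~\ref{thm:upper}, ex post incentives cost only $O(\sqrt n\log n)$ bits in the same environment.

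\subsection{Stable Matching}

In school choice, a student's type lists her acceptable schools in order, and her score at each. Schools prefer higher scores and break ties by index. Stable matchings are supported by score cutoffs, which resemble prices. One might therefore expect a square-root law here too. For the most widely used stable rule there is none.

\begin{theorem}\label{thm:da}
Let there be $n=9k$ students, four schools with capacities $k,4k,3k,k$, and scores in $\{1,2,3\}$. The student-optimal stable rule has privacy cost $\Theta(n)$. Under some independent prior, every protocol with a sufficiently small constant error probability has contextual loss $\Omega(n)$.
\end{theorem}

The proof builds a market with three groups of students. The matching depends on a count in each group. Yet each group's reports become irrelevant for a range of values of the counts, so there is no safe group to question first. The loss belongs to the rule, and no alternative to the deferred acceptance algorithm can remove it.

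\section{Conclusion}\label{sec:conc}

Exact contextual privacy is rarely attainable, but the size of the shortfall varies greatly. In convex economies, a designer can find the exact VCG outcome while the loss per agent vanishes. In non-convex economies she cannot. Nor can she if she must use dominant strategies without knowing the prior, or must find the student-optimal stable matching.

Several questions remain. First, our constants depend on the set of options and may be very large. The best dependence on the number of goods is unknown. Second, if agents randomize their answers, our bounds for convex economies differ by a factor of $\log n$. Third, Theorem~\ref{thm:dom} requires dominance for every draw, and does not cover dominance in expectation over a hidden lottery. Finally, Theorem~\ref{thm:da} concerns one stable rule, and another selection of stable matchings might have sublinear cost.

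\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries for Proposition~\ref{prop:embed}}

We first give a condition under which a change of type leaves all payments unchanged.

\begin{lemma}\label{lem:pay}
Suppose two profiles differ only in agent $i$ and have the same efficient allocation $x$. Suppose that for some integer $b$, at each of the two profiles:
\begin{enumerate}
\item[(i)] for every $j$, some feasible maximizer of $\sum_{l\ne j}\theta_l(y_l)$ differs from $x$ in at most $b$ agents;
\item[(ii)] at least $b+2$ agents have the same type as $i$ and the same option in $x$.
\end{enumerate}
Then the two profiles have the same payments.
\end{lemma}
\begin{proof}
The payment $t_i$ depends only on $\theta_{-i}$ and $x$. For $j\ne i$, the maximizer in (i) leaves unmoved one of the agents in (ii) other than $j$. Exchanging her option with $i$'s gives a maximizer with $y_i=x_i$. So at both profiles, $t_j$ is the maximum of $\sum_{l\ne i,j}(\theta_l(y_l)-\theta_l(x_l))$ over feasible $y$ with $y_i=x_i$. This does not involve $\theta_i$.
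\end{proof}

We will divide the agents into finitely many \emph{classes} with rational masses, and take $n_0$ to clear all denominators. A \emph{plan} specifies the mass of each class on each option. The feasible plans form a finite union of polytopes that does not depend on $n$. We use the following fact, which holds because an affine inequality can be checked at vertices.
\begin{quote}
$(*)$ Let $f\ge0$ and $g$ be affine on a polytope. If $g\le0$ wherever $f=0$, then $g\le Cf$ for some $C\ge0$.
\end{quote}

\subsection{Convex Economies Contain an Auction}

\begin{proof}[Proof of Proposition~\ref{prop:embed} for convex $Y$]
Let $F$ be the smallest face containing $Y$. Its relative interior contains a rational point of $Y$ and, since $Y\ne F$, a rational point outside $Y$. Travel from the first to the second by finitely many rational transfers of mass between two options, staying in the relative interior. Stop at the first exit from $Y$. This gives a rational $z\in Y$ and options $o,o'$ with $z_o,z_{o'}>0$, such that no transfer from $o$ to $o'$ starting at $z$ is feasible.

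Let $\kappa=\min\{z_o,z_{o'}\}$ and $k=\kappa n$. Create a \emph{flexible} class of $2k$ agents, whose \emph{permitted} options are $o$ and $o'$. Permit each other agent a single option, so that the shares equal $z$ when the flexible agents split evenly. By $(*)$, a feasible allocation with $f$ agents on unpermitted options has at most $k+Cf$ flexible agents on $o'$.

Give unpermitted options the value $0$, and permitted options an integer value $W>3C$. A flexible agent of type $\tL$, $\tM$ or $\tH$ has an extra value of $1$, $2$ or $3$ for $o'$. Putting $f>0$ agents on unpermitted options loses $Wf$ and gains at most $3Cf$. So the efficient allocation uses only permitted options. It gives $o'$ to the $k$ flexible agents with the highest extra values, with ties broken in a fixed order.

Split the flexible class into two groups of size $k$, and let $\eta=n^{-1/2}$. With probability $1-o(1)$, the number of $\tM$ types lies in $[\kappa\sqrt n,2\sqrt n]$. We work on this event.

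If $Z\in(3,4)^2$, at least $k+2\sqrt n$ agents have type $\tH$. Then all $\tL$ and $\tM$ types receive $o$. Setting any one flexible agent's type to $\tL$ or to $\tM$ gives the same allocation. Lemma~\ref{lem:prox} gives condition (i) of Lemma~\ref{lem:pay} with $b=2K(K+1)$. Condition (ii) holds because the number of agents of each type tends to infinity. So $\tL$ and $\tM$ are pooled.

If $Z\in(-4,-3)^2$, at least $k+2\sqrt n$ agents have type $\tL$. Then all $\tM$ and $\tH$ types receive $o'$, and the same argument pools them.

If $Z\in(3,4)\times(-4,-3)$, the first group has more than $k/2$ types $\tH$, and the second has fewer than $k/2$. Either all $\tH$ types receive $o'$, or only $\tH$ types do. In both cases the first group receives more than half of the $k$ units. On the mirror-image box, the second group does. These two persistent events have disjoint sets of outcomes.
\end{proof}

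\subsection{Non-Convex Economies Contain a Vote}

Write $\operatorname{Box}(s,s')$ for the set of points lying coordinatewise between $s$ and $s'$.

\begin{lemma}\label{lem:box}
Let $U$ be a non-convex finite union of rational polytopes. There are distinct rational $s,s'\in U$ and a rational affine function $f$ whose maximizers on $U\cap\operatorname{Box}(s,s')$ are exactly $s$ and $s'$.
\end{lemma}
\begin{proof}
A closed set in Euclidean space is convex if every point has a unique nearest point in it \citep{Mot}. So some $w$ has at least two nearest points in $U$. Choose two, $s$ and $s'$, that differ in as few coordinates as possible. The function
\[
f(t)=-\|t-w\|_2^2+\sum_c(t_c-s_c)(t_c-s'_c)
\]
is affine. On the box, the sum is nonpositive and vanishes only at corners. The maximizers of $f$ on $U\cap\operatorname{Box}(s,s')$ are therefore the corners that are nearest points. By minimality, these are just $s$ and $s'$. In particular, no polytope of $U$ contains both.

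It remains to make the data rational. Each vertex of the intersection of the box with a polytope of $U$ solves a nonsingular subsystem of the defining inequalities. It is thus one of finitely many rational affine functions $v(s,s')$. Consider the following rational affine forms in $(s,s')$: the coordinates of $s-s'$, $v-s$ and $v-s'$, and the slacks of all defining inequalities at $s$, $s'$ and each $v$. Those that vanish at our pair define a rational affine subspace. So there are rational pairs arbitrarily close to ours at which every form keeps its sign or stays zero.

Take such a pair, and a nearby rational $f$ with $f(s)=f(s')$. If the perturbation is small, all vertices other than $s$ and $s'$ still have smaller values of $f$. Both points remain in $U$, and no polytope contains both. They remain the only maximizers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed} for non-convex $Y$]
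\emph{Two optimal plans.} Choose rational $z,z'\in Y$ whose segment leaves $Y$. Divide the population into blocks $c=(o,o')$ of mass $z_oz'_{o'}$. A block with $o=o'$ stays on $o$. In any other nonempty block, put a fraction $t_c$ on $o'$ and the rest on $o$. The set $U$ of feasible $t$ is a finite union of rational polytopes. It contains both ends of the diagonal of the unit cube but not the whole diagonal, so Lemma~\ref{lem:box} applies.

Split each block with $o\ne o'$ into at most three classes. A fraction $\min\{s_c,s'_c\}$ is permitted only $o'$, a fraction $1-\max\{s_c,s'_c\}$ only $o$, and the rest both. Blocks with $o=o'$ are permitted only $o$. Feasible plans using only permitted options correspond bijectively to $U\cap\operatorname{Box}(s,s')$.

Give unpermitted options the value zero. Choose rational values for permitted options so that the welfare of these plans is $f$ plus a constant. Then add a large number to all permitted values. By $(*)$, every plan that uses an unpermitted option becomes suboptimal. Exactly two feasible plans are now optimal. Since $s$ and $s'$ are corners of the box, each of these plans puts every class on a single option. Call the corresponding allocations $x^+$ and $x^-$.

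Each polytope of feasible plans contains at most one optimal plan. On it, apply $(*)$ to the welfare shortfall and to the mass placed differently from that plan, or from either plan if it contains neither. Then multiply all values by a large integer. This makes the permitted values positive integers, and ensures the following: a feasible allocation that differs in $h$ agents from the nearer of $x^+,x^-$ falls short of the optimum by at least $2h$.

\emph{The vote.} Let $J$ be a class that $x^+$ and $x^-$ treat differently. For $i\in J$, add an independent uniform sign $\sigma_i$ to the value of $x_i^+$. This defines types $\tL$ and $\tH$, with one group and $\eta=0$. Let $V_0$ bound all resulting values.

The welfare of $x^+$ now exceeds that of $x^-$ by $\sum_i\sigma_i$. A feasible allocation at distance $h$ from the nearer of the two is worse than that one by at least $h$. Suppose $\sum_i\sigma_i>V_0$. Then $x^+$ is efficient, and any allocation within $V_0$ of the optimal welfare differs from $x^+$ in at most $V_0$ agents. This applies to every maximizer of $\sum_{l\ne j}\theta_l(y_l)$.

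If $Z\in(1,2)$ and $n$ is large, Lemma~\ref{lem:pay} therefore applies with $b=V_0$. It pools $\tL$ and $\tH$ for every member of $J$. If $Z\in(-2,-1)$, the efficient allocation is $x^-$. The two events have disjoint sets of outcomes.
\end{proof}

\subsection{The Cost of Dominant Strategies}

\begin{lemma}\label{lem:first}
Fix a draw of a dominant protocol for the $k$-item Vickrey rule, a bidder $j$, and a set $S$ of $k$ other bidders. Bidder $j$ receives the same first question at all $\theta_{-j}$ that are positive exactly on $S$.
\end{lemma}
\begin{proof}
At such a profile, the price is $0$ if $\theta_j=0$ and $1$ if $\theta_j=1$. So $j$ is questioned, and her first question depends only on $\theta_{-j}$. If the claim fails, then changing one value $\theta_i$ to $\theta_i'$, for some $i\in S$ and with both values positive, changes that question.

Let $j$ answer as type $1$ if she receives the original first question, and as type $0$ otherwise. Let the remaining bidders answer according to $\theta$. Truthful answers give $i$ at most $\theta_i-1$. Answering as $\theta'_i$ wins an item at price $0$ and gives her $\theta_i$. This contradicts dominance.
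\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
For $r\in\{1,3,5\}$, let $\mu_r$ give each bidder the value $0$ with probability $0.49$, the value $r$ with probability $0.505$, and each other value with probability $0.001$.

Call a first question \emph{harmless for $r$} if it separates no two values below $r$ and no two values above $r$. No question is harmless for both $r$ and $r'>r$, since every value would then share a cell with $r+1$. Call a bidder \emph{bad} in a run under $\mu_r$ if she is never questioned or her first question is not harmless for $r$.

With probability $1-o(1)$, at least $k+1$ bidders other than $j$ have value $r$. Then $j$'s values below $r$ are pooled, and so are those above $r$. She must be questioned, since $0$ loses and $6$ wins. If she is bad, \eqref{eq:det} gives conditional information at least $0.001$. Hence
\[
\loss_{\mu_r}\ge0.001\cdot\E[\text{number of bad bidders}]-o(n).
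\]

Fix a draw. Couple three runs, one for each $r$, so that the same bidders have positive values in all three. In each run, order the bidders by the time of their first question, with unquestioned bidders last. For a bidder $j$ and a pair of runs, let $A$ be the set of bidders who follow $j$ in both. Any two bidders are ordered alike in some pair of runs. So the sizes of these $3n$ sets sum to at least $n(n-1)/2$. For large $n$, at least $n/6$ of them have size at least $n/10$.

Consider a bidder $j$ and a pair of runs, and suppose $j$ is questioned in both. Until her first question, both runs depend only on the values of the bidders in $U=N\setminus(A\cup\{j\})$. Given $U$ and those values, the bidders in $A$ are still independently positive with probability $0.51$. By Hoeffding's inequality and a union bound, the following hold with probability $1-o(1)$, uniformly over draws:
\begin{enumerate}
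\item[(i)] every such $A$ of size at least $n/10$ contains at least $n/25$ positive bidders;
\item[(ii)] the total number of positive bidders lies in $[0.505n,0.515n]$.
\end{enumerate}

When $|A|\ge n/10$, the set $U$ then contains fewer than $k$ positive bidders and at most $k-1$ zeros. We can therefore reset the values on $A$ to zeros and ones, identically in the two runs, so that exactly $k$ bidders other than $j$ are positive. This changes neither run before $j$'s first question. By Lemma~\ref{lem:first}, her two first questions coincide, so she is bad in at least one run. The same conclusion holds by definition if she is unquestioned in one of them.

Each run belongs to two pairs. With probability $1-o(1)$, the numbers of bad bidders in the three runs thus sum to at least $n/12$. Averaging over draws gives $\sum_r\loss_{\mu_r}=\Omega(n)$.
\end{proof}

\subsection{The Cost of Student-Optimal Stability}

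\begin{proof}[Proof of Theorem~\ref{thm:da}]
Full revelation gives the upper bound. For the lower bound we apply Proposition~\ref{prop:lower}(a). We compute the matching by deferred acceptance, whose result does not depend on the order of rejections \citep{MW}.

Let schools $A,B,C,D$ have capacities $k,4k,3k,k$. Type $[B]$ accepts only $B$ and has score $3$ there. Type $[AB]_s$ accepts $A$ and then $B$, with score $s$ at $A$ and $3$ at $B$. Other types are named likewise. There are $k$ students of each known type $[CB]_1$, $[BA]_2$ and $[CD]_2$. The remaining students form three groups of size $2k$, with these equally likely types:
\[
\begin{array}{c|ccc}
&J_1&J_2&J_3\\\hline
\tH&[AB]_1&[DC]_1&[BC]_1\\
\tL&[B]&[C]&[B]
\end{array}
\]
Let group $s$ have $k+X_s$ members of type $\tH$, so that $X_s=Z_s\sqrt n/2$. After the first applications, the excess demands at $A,B,C,D$ are $X_1,-X_1,-X_2,X_2$.

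\emph{Region 1: $X_1>0$ and $X_2>0$.} The students rejected by $A$ exactly fill $B$, and those rejected by $D$ exactly fill $C$. The algorithm stops. All of $J_3$ stays at $B$, and the matching does not depend on the types in $J_3$.

\emph{Region 2: $X_1>0$ and $X_2<X_3<0$.} The students rejected by $A$ exactly fill $B$. Now let $B$ and $C$ reject students with score $1$ for as long as they can. Their numbers of rejections satisfy
\[
r_C=\min\{k,\,r_B-X_2\},\qquad r_B=\min\{k+X_3,\,r_C\}.
\]
The only solution is $r_C=k$, $r_B=k+X_3$. School $C$ is left with excess $X_3-X_2$. It sends that many $[CD]_2$ students to $D$, which has room for them.

School $B$ has excess $-X_3>0$, and $A$ is full. These two schools now exchange students until $B$ has rejected all $k$ students of type $[BA]_2$, and $A$ has rejected its remaining $k$ students of type $[AB]_1$. Every member of $J_1$ has then applied to $B$ with score $3$. School $B$ sheds its excess by index, and those students remain unmatched. Within this region, the matching does not depend on the types in $J_1$.

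\emph{Region 3: $X_2>0$ and $0<X_3<-X_1$.} The students rejected by $D$ exactly fill $C$. The rejections of students with score $1$ now satisfy
\[
r_B=\min\{k+X_3,\,r_C-X_1\},\qquad r_C=\min\{k,\,r_B\}.
\]
Again $r_C=k$ and $r_B=k+X_3$. School $B$ sends its excess $-X_1-X_3$ to $A$, which has room. School $C$ has excess $X_3>0$ and exchanges students with $D$, as above, until all of $J_2$ has applied to $C$ with score $3$. It then sheds its excess by index. Within this region, the matching does not depend on the types in $J_2$.

Each region is an open cone, so it contains the closure of a bounded open box of values of $Z$. For large $n$, changing one type at a profile in that box does not leave the region. Every group therefore persistently pools $\tL$ with $\tH$. The students of type $[CB]_1$ attend $C$ in Region 1 and do not in Region 2, so these regions have disjoint sets of outcomes. Proposition~\ref{prop:lower}(a) and Lemma~\ref{lem:compare} complete the proof.
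\end{proof}

\end{document}
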